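\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the qualitative properties of exterior Bernoulli free boundaries for the half Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jarohs, Kulczycki and Salani described how the free boundary in the exterior Bernoulli problem for the half Laplacian depends on the parameter, and proved that its inward normal rays meet the convex hull of the fixed set. We give a short proof of both theorems. The main step compares a dilated solution with a reflected one. The dilation keeps the contact point off the reflecting hyperplane and makes the two boundary derivatives differ there. No Hopf lemma, corner point lemma or boundary regularity theory is then needed.
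\end{abstract}

\noindent\textbf{Keywords:} Bernoulli problem, half Laplacian, starshaped sets, dilation, reflection.

\noindent\textbf{AMS Subject Classification 2020:} 35R35, 35R11, 35B50.

\section{Introduction}

This note concerns the following free boundary problem.

\begin{problem}\label{problem}
Let $d\ge1$, let $K\subset\R^d$ be a bounded domain and let $\lambda>0$. Find a $C^1$ domain $\Omega\supset\overline K$ and a continuous function $u:\R^d\to[0,1]$ such that
\[
\left\{
\begin{aligned}
(-\Delta)^{1/2}u&=0&&\text{in }\Omega\setminus\overline K,\\
u&=1&&\text{in }\overline K,\\
u&=0&&\text{in }\R^d\setminus\Omega,\\
D_\Omega^{1/2}u&=\lambda&&\text{on }\partial\Omega.
\end{aligned}
\right.
\]
\end{problem}

The two operators are
\[
(-\Delta)^{1/2}u(x)=\frac{\Gamma(\frac{d+1}2)}{\pi^{(d+1)/2}}\;\mathrm{p.v.}\!\int_{\R^d}\frac{u(x)-u(y)}{|x-y|^{d+1}}\,dy,
\qquad
D_\Omega^{1/2}u(x)=\lim_{\eps\to0^+}\frac{u(x+\eps n(x))}{\sqrt\eps},
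\]
with $n(x)$ the unit normal at $x\in\partial\Omega$ that points into $\Omega$. We write $B_r(x)$ for the open ball with center $x$ and radius $r$. A set $K$ is \emph{starshaped with respect to} $E\subset K$ if it contains every segment from a point of $E$ to a point of $K$.

Bernoulli problems go back to Beurling \cite{B1957} for the Laplacian, and to Caffarelli, Roquejoffre and Sire \cite{CRS2010} for its fractional powers. The solutions that we study are provided by the next result.

\begin{thm}[{\cite[Theorem 1.6 and Proposition 2.11]{JKS2022}}]\label{existence}
Let $K$ be a bounded $C^2$ domain, starshaped with respect to a ball $B_\rho(x_0)\subset K$. For each $\lambda>0$, Problem \ref{problem} has exactly one solution $(u_\lambda,\Omega_\lambda)$ with $\Omega_\lambda$ bounded.
\end{thm}

It is also shown in \cite{JKS2022} that $\Omega_\lambda$ is smooth and starshaped, but we use neither fact.

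Our purpose is to give a simpler proof of the two main theorems of Jarohs, Kulczycki and Salani \cite{JKS2024}. To state them, put
\[
\triangle_{x_0}(\Omega,\Omega')=\inf\bigl\{\ln t:\ t\ge1,\ \ \Omega-x_0\subset t(\Omega'-x_0),\ \ \Omega'-x_0\subset t(\Omega-x_0)\bigr\}.
\]
Let $r_K$ be the largest $r$ such that each point of $\partial K$ lies on the boundary of a ball of radius $r$ contained in $K$. It is positive for bounded $C^2$ domains.

\begin{thm}[{\cite[Theorem 1.3]{JKS2024}}]\label{family}
Let $K$ be as in Theorem \ref{existence}.
\begin{enumerate}[(i)]
\item If $0<\lambda_1<\lambda_2$, then $\Omega_{\lambda_2}\subset\Omega_{\lambda_1}$.
\item $\triangle_{x_0}(\Omega_{\lambda_1},\Omega_{\lambda_2})\le2|\ln\lambda_2-\ln\lambda_1|$ for all $\lambda_1,\lambda_2>0$.
\item $\dist(\partial\Omega_\lambda,\partial K)$ tends to $0$ as $\lambda\to+\infty$, and to $+\infty$ as $\lambda\to0^+$.
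\item For all $\lambda>0$,
\[
g_{d,r_K}(\lambda)\le\dist(\partial\Omega_\lambda,\partial K)\le\frac1{\lambda^2},
\]
where the function $g_{d,r_K}$ depends only on $d$ and $r_K$, is strictly decreasing, and tends to $+\infty$ as $\lambda\to0^+$. With a constant $C=C(d)\in(0,1]$ and $A=C/(r_K\lambda^2)$, it satisfies
\begin{align}
g_{1,r_K}(\lambda)&=\sqrt{\frac{4Cr_K}{\lambda^2}+r_K^2}-r_K,\label{g1}\\
g_{d,r_K}(\lambda)&\ge\frac{C}{\lambda^2\bigl(\min\{A,A^{1/(2d)}\}+1\bigr)^{2d-1}}\qquad\text{if }d\ge2.\label{gd}
\end{align}
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{JKS2024}}]\label{ray}
Let $K$ be as in Theorem \ref{existence}, let $\lambda>0$ and let $x\in\partial\Omega_\lambda$. Then the ray $\{x+sn(x):s\ge0\}$ intersects the convex hull $\conv(\overline K)$.
\end{thm}

For the Laplacian, the counterparts of Theorem \ref{family} are due to Acker and Meyer \cite{AM1995} and to Flucher and Rumpf \cite{FR1997}. The counterpart of Theorem \ref{ray} is due to Tepper \cite{T1975} in the plane and to Shahgholian \cite{S1994} in general; see also \cite{GS1996}.

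The proof of Theorem \ref{ray} in \cite{JKS2024} uses moving planes, after \cite{S1971,S1994}, and has to exclude two critical positions. Interior tangency is excluded by a Hopf lemma for antisymmetric functions. The harder case, in which the plane is orthogonal to the free boundary, requires the corner point lemma of \cite{FJ2015}, the $C^1$ regularity of $u/\dist(\cdot,\partial\Omega)^{1/2}$ up to the boundary from \cite{AR2020}, and a second order expansion of the distance function.

We keep the plane fixed instead. If $Q$ is the reflection and $x_0=0$, we compare $u(Qx)$ with $u(tx)$ for $t>1$. The free boundaries of these two functions cannot meet on the plane, so the orthogonal case does not arise. Their boundary derivatives are $\lambda$ and $\sqrt t\,\lambda$, so the weak maximum principle already excludes tangency. The difference $w$ of the two functions is not antisymmetric, but it satisfies $w+w\circ Q\ge0$, and this is enough. The same argument with $Q$ equal to the identity proves parts (i) and (ii) of Theorem \ref{family}. For parts (iii) and (iv) we estimate $u_\lambda$ directly, which removes the auxiliary problems in annuli and the explicit integrations of \cite{JKS2024}.

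The ingredients have well known sources. Comparison with dilates is the classical Lavrentiev principle, used for (i) and (ii) in \cite{AM1995,JKS2024}. Lemma \ref{mp} adapts the usual proof of the maximum principle for antisymmetric functions \cite{CLL2017,FJ2015}. Normal rays are located by reflection in \cite{S1994,GS1996}. The barrier and the ball in Lemma \ref{distance} are those of \cite[Lemma 2.6]{JKS2024}. Our contribution is to use the dilation and the reflection together, in Proposition \ref{comparison}.

Section \ref{prelim} contains the maximum principle and the distance estimate. Section \ref{proofs} contains the comparison argument and the proofs of Theorems \ref{family} and \ref{ray}.

\section{Preliminaries}\label{prelim}

From now on $K$ is as in Theorem \ref{existence} and, after a translation, $x_0=0$.

Let $D$ be a $C^1$ domain with inward unit normal $n$ at $z\in\partial D$. Then
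\begin{equation}\label{C1}
e\cdot n>0\quad\Longrightarrow\quad z+\eps e\in D\ \text{ and }\ z-\eps e\notin D\quad\text{for all small }\eps>0.
\end{equation}
In particular, if one $C^1$ domain is contained in another near a common boundary point, their inward normals agree at that point.

We use two classical formulas. The first is
\begin{equation}\label{barrier}
(-\Delta)^{1/2}(x_1)_+^{1/2}=0\qquad\text{in }\{x_1>0\}.
\end{equation}
See \cite[Proposition 3.1]{RS2014} for $d=1$; the general case follows by integrating out the other variables. The second is the Poisson formula of M.~Riesz (see \cite[Theorem 2.10]{Bu2016}). If $u$ is bounded and continuous in $\R^d$ and $(-\Delta)^{1/2}u=0$ in $B_R(p)$, then
\begin{equation}\label{poisson}
u(x)=c_d\int_{|y-p|>R}\left(\frac{R^2-|x-p|^2}{|y-p|^2-R^2}\right)^{1/2}\frac{u(y)}{|x-y|^d}\,dy\qquad\text{for }x\in B_R(p).
\end{equation}
Here $c_d=\Gamma(d/2)\pi^{-1-d/2}$, so that $c_d|B_1(0)|=2/(\pi d)$.

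We treat two kinds of pairs $(H,Q)$ at the same time:
\begin{enumerate}[(a)]
\item $H=\R^d$ and $Q$ is the identity;
\item $H$ is an open halfspace and $Q$ is the reflection across $\partial H$.
\end{enumerate}

\begin{lemma}[Weak maximum principle]\label{mp}
Let $w:\R^d\to\R$ be continuous, with $\{w<0\}$ bounded. Suppose that $(-\Delta)^{1/2}w=0$ in $H\cap\{w<0\}$. In case (b), suppose also that $w+w\circ Q\ge0$ in $\R^d$. Then $w\ge0$ in $H$.
\end{lemma}

\begin{proof}
Otherwise $w$ attains a negative minimum $-m$ over $\overline H$ at some point $x$. We have $x\in H$, because $2w=w+w\circ Q\ge0$ on $\partial H$. The function $f=w+m$ is nonnegative in $H$, and the equation at $x$ reads
\[
\int_{\R^d}\frac{f(y)}{|x-y|^{d+1}}\,dy=0.
\]
No principal value is needed, since $f\ge0$ near $x$. In case (a) this is impossible, as $f\ge m$ outside a bounded set. In case (b) we have $|x-y|\le|x-Qy|$ for $y\in H$, so the integral equals
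\[
\int_H\left(\frac{f(y)}{|x-y|^{d+1}}+\frac{f(Qy)}{|x-Qy|^{d+1}}\right)dy
\ge\int_H\frac{w(y)+w(Qy)+2m}{|x-Qy|^{d+1}}\,dy>0.
\]
This is again a contradiction.
\end{proof}

\begin{lemma}\label{distance}
Let $\delta=\dist(\partial\Omega_\lambda,\partial K)$, $s=\min\{r_K,\delta\}$ and $C=(6\pi^2d^2\,9^d)^{-1}$. Then
\[
\frac{4Cs^{2d-1}}{\delta^{2d}}\le\lambda^2\le\frac1\delta.
\]
\end{lemma}

\begin{proof}
Write $u=u_\lambda$ and $\Omega=\Omega_\lambda$. Since $\overline K\subset\Omega$, we have $\delta=\dist(\overline K,\R^d\setminus\Omega)>0$.

For the upper bound, let $z\in\partial\Omega$ minimize the first coordinate over $\overline\Omega$. Then $n(z)=(1,0,\dots,0)$, and $x_1-z_1\ge\delta$ for $x\in\overline K$. Hence
\[
w(x)=\delta^{-1/2}(x_1-z_1)_+^{1/2}-u(x)
\]
can be negative only in $\Omega\setminus\overline K$, where $(-\Delta)^{1/2}w=0$ by \eqref{barrier}. Case (a) of Lemma \ref{mp} gives $w\ge0$. Thus $u(z+\eps n(z))\le\sqrt{\eps/\delta}$ for $\eps>0$, and $\lambda^2\le1/\delta$.

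For the lower bound, choose $\theta\in\partial\Omega$ and $\xi\in\partial K$ with $|\xi-\theta|=\delta$, and let $p$ be their midpoint. The ball $B=B_{\delta/2}(p)$ lies in $B_\delta(\xi)\cap B_\delta(\theta)\subset\Omega\setminus\overline K$, and so $n(\theta)=(\xi-\theta)/\delta$. Take a ball $B'\subset K$ of radius $s$ with $\xi\in\partial B'$. For $x=\theta+\eps n(\theta)$ with $0<\eps<\delta$, and for $y\in B'$,
\[
\frac{\delta^2}4-|x-p|^2=\eps(\delta-\eps),\qquad
|y-p|^2-\frac{\delta^2}4\le2s(\delta+2s)\le6s\delta,\qquad
|x-y|\le3\delta.
\]
Apply \eqref{poisson} in $B$. Since $u\ge0$ everywhere and $u=1$ in $B'$, we get
\[
u(\theta+\eps n(\theta))\ge\frac{2s^d}{\pi d}\left(\frac{\eps(\delta-\eps)}{6s\delta}\right)^{1/2}\frac1{(3\delta)^d}.
\]
Now square, divide by $\eps$ and let $\eps\to0^+$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Both theorems use the following comparison.

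\begin{prop}\label{comparison}
Let $(H,Q)$ be as in (a), or as in (b) with $H\cap\overline K=\emptyset$. Let $\lambda,\mu>0$ and $t\ge1$ satisfy $t\lambda^2>\mu^2$. Then
\[
\overline H\cap t^{-1}\overline{\Omega_\lambda}\subset Q(\Omega_\mu)
\qquad\text{and}\qquad
u_\lambda(tx)\le u_\mu(Qx)\quad\text{for }x\in H.
\]
\end{prop}

\begin{proof}
We run the argument first in case (a) and then in case (b). In case (b) we may therefore use the conclusions of case (a), namely
\begin{equation}\label{casea}
\tau^{-1}\overline{\Omega_\lambda}\subset\Omega_\mu
\qquad\text{and}\qquad
u_\lambda(\tau x)\le u_\mu(x)\qquad\text{for all }\tau\ge t,\ x\in\R^d.
\end{equation}
For $\tau\ge t$ put $w_\tau(x)=u_\mu(Qx)-u_\lambda(\tau x)$. This function is continuous and has compact support.

\medskip\noindent
\emph{Step 1: if $\tau\ge t$ and
\begin{equation}\label{incl}
H\cap\tau^{-1}\Omega_\lambda\subset Q(\Omega_\mu),
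\end{equation}
then $w_\tau\ge0$ in $H$.}

Let $x\in H$ with $w_\tau(x)<0$. Then $u_\lambda(\tau x)>0$, so $\tau x\in\Omega_\lambda$, and $Qx\in\Omega_\mu$ by \eqref{incl}. Also $u_\mu(Qx)<1$, so $Qx\notin\overline K$. Next, $x\notin\overline K$, because $x=Qx$ in case (a) and $H\cap\overline K=\emptyset$ in case (b). As $\overline K$ is starshaped with respect to $0$, it follows that $\tau x\notin\overline K$. We have shown that
\[
Qx\in\Omega_\mu\setminus\overline K\qquad\text{and}\qquad\tau x\in\Omega_\lambda\setminus\overline K.
\]
The equation is invariant under isometries and dilations, so $(-\Delta)^{1/2}w_\tau(x)=0$. Moreover, in case (b), \eqref{casea} gives for every $y\in\R^d$
\[
w_\tau(y)+w_\tau(Qy)=\bigl[u_\mu(y)-u_\lambda(\tau y)\bigr]+\bigl[u_\mu(Qy)-u_\lambda(\tau Qy)\bigr]\ge0.
\]
Lemma \ref{mp} now yields the claim.

\medskip\noindent
\emph{Step 2: the inclusion in the proposition holds.}

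If it fails, then the closed set
\[
S=\bigl\{(\tau,z):\ \tau\ge t,\ \ z\in\overline H,\ \ \tau z\in\overline{\Omega_\lambda},\ \ Qz\notin\Omega_\mu\bigr\}
\]
is nonempty. For $(\tau,z)\in S$ we have $z\notin K$ in both cases, so $|z|$ is bounded away from $0$, while $\tau|z|$ is bounded. Hence $S$ is compact. Choose $(\tau,z)\in S$ with $\tau$ maximal.

For this $\tau$ the inclusion \eqref{incl} holds. Indeed, since $\Omega_\lambda$ is open, a point $x$ violating it would give $(\tau',x)\in S$ for some $\tau'>\tau$. By Step 1, $w_\tau\ge0$ in $H$.

Furthermore $z\in H$. Otherwise we are in case (b) with $z\in\partial H$, and \eqref{casea} gives $Qz=z\in\Omega_\mu$, which is false.

So \eqref{incl} says that $\tau^{-1}\Omega_\lambda$ is contained in $Q(\Omega_\mu)$ near $z$. The point $z$ lies in the closure of the first domain and outside the second. It is therefore a boundary point of both, and they have the same inward unit normal $\nu$ there. The free boundary conditions for $u_\mu$ at $Qz$ and for $u_\lambda$ at $\tau z$ give
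\[
0\le\lim_{\eps\to0^+}\frac{w_\tau(z+\eps\nu)}{\sqrt\eps}=\mu-\sqrt\tau\,\lambda<0.
\]
This contradiction proves the inclusion. The inequality follows from it by Step 1 with $\tau=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
(i): Case (a) of Proposition \ref{comparison}, with $\lambda=\lambda_2$, $\mu=\lambda_1$ and $t=1$, gives $\overline{\Omega_{\lambda_2}}\subset\Omega_{\lambda_1}$.

(ii): If $\ln t>2|\ln\lambda_2-\ln\lambda_1|$, the same case gives both $\Omega_{\lambda_1}\subset t\Omega_{\lambda_2}$ and $\Omega_{\lambda_2}\subset t\Omega_{\lambda_1}$.

(iii) and (iv): It suffices to prove (iv). Let $\delta$, $s$ and $C$ be as in Lemma \ref{distance}, and let $A=C/(r_K\lambda^2)$. Since $s=\delta$ or $s=r_K$, that lemma gives
\begin{equation}\label{twosided}
r_K\min\bigl\{4A,(4A)^{1/(2d)}\bigr\}\le\delta\le\frac1{\lambda^2}.
\end{equation}
Put $m=\min\{A,A^{1/(2d)}\}$ and define
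\[
g_{1,r_K}(\lambda)=r_K\bigl(\sqrt{1+4A}-1\bigr),\qquad
g_{d,r_K}(\lambda)=r_K\,m\quad\text{for }d\ge2.
\]
These functions decrease strictly in $\lambda$ and tend to $+\infty$ as $\lambda\to0^+$. They do not exceed the left side of \eqref{twosided}; for $d=1$ this is the inequality $\sqrt{1+a}-1\le\min\{a,\sqrt a\}$ with $a=4A$. Formula \eqref{g1} holds by definition. Finally, $A$ equals $m$ or $m^{2d}$, so $A\le m(1+m)^{2d-1}$, which is \eqref{gd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ray}]
Write $\Omega=\Omega_\lambda$ and $n=n(x)$. Each point of $\Omega$ lies in $t^{-1}\Omega$ for some $t>1$. Thus case (b) of Proposition \ref{comparison}, with $\mu=\lambda$, shows that
\begin{equation}\label{cap}
Q(\Omega\cap H)\subset\Omega\qquad\text{for every open halfspace $H$ disjoint from $\overline K$.}
\end{equation}

Suppose that the ray misses the compact convex set $\conv(\overline K)$. By strict separation there is a vector $e$ with
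\[
\max_{y\in\overline K}\,y\cdot e<(x+sn)\cdot e\qquad\text{for all }s\ge0.
\]
This means that $\max_{y\in\overline K}(y-x)\cdot e<0$ and $n\cdot e\ge0$. Adding a small positive multiple of $n$ to $e$ preserves the first inequality and makes the second strict. Then $H=\{y:(y-x)\cdot e>0\}$ is disjoint from $\overline K$, and for small $\eps>0$ we get from \eqref{C1}
\[
x+\eps e\in\Omega\cap H,\qquad Q(x+\eps e)=x-\eps e\notin\Omega.
\]
This contradicts \eqref{cap}.
\end{proof}

\begin{rem}
The proofs of Theorem \ref{family} (i), (ii) and of Theorem \ref{ray} apply to any solutions of Problem \ref{problem} with bounded $C^1$ domains, provided that $K$ is starshaped with respect to one of its points. They use no regularity of $\partial K$. The moving plane proof of Theorem \ref{ray} extends in a different direction, which we do not pursue: as remarked in \cite{JKS2024}, it needs no starshapedness if a sufficiently regular solution is given.
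\end{rem}

\end{document}
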